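\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{lems}[thms]{Lemma}
\newtheorem{props}[thms]{Proposition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The maximal volume of lattice Delone simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a lattice in ${\bf R}^d$, and let $S$ be a simplex with vertices in $L$ whose circumscribed ball contains no other point of $L$. Let $f(d)$ be the largest possible value of $d!\vol(S)/\det L$. The known bounds for $f(d)$ are $d^{d/2}$ from below and $d^d$ from above, up to exponential factors. We prove that
$$f(d)=(c+o(1))^d\,d^{d/2}$$
for a finite constant $c>0.279$. This improves both the upper bound of Lov\'asz and the lower bound of Santos, Sch\"urmann and Vallentin.
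\end{abstract}

\maketitle

\section{Introduction}

In \cite{SSV}, Santos, Sch\"urmann and Vallentin constructed lattice Delone simplices whose relative volume grows faster than exponentially with the dimension. In this paper we determine the order of growth of the largest relative volume.

Let $L$ be a lattice in a Euclidean space of dimension $d$. A $d$-dimensional simplex $S$ with vertices in $L$ is a \emph{Delone simplex} of $L$ if its closed circumscribed ball contains no point of $L$ except the vertices. Let $L_S$ be the sublattice generated by the edge vectors of $S$. The \emph{relative volume} of $S$ is
$$v(S)=[L:L_S]=\frac{d!\,\vol(S)}{\det L}.$$
Let $f(d)$ be the maximum of $v(S)$ over all Delone simplices of all lattices of rank $d$.

The question of how large $v(S)$ can be goes back to Delone \cite{De}. One has $f(d)=1$ for $d\le4$ by Voronoi, $f(5)=2$ by Baranovskii, and $f(6)=3$ by Ryshkov and Baranovskii (cf.\ \cite{SSV}). Erdahl and Rybnikov \cite{ER} showed that $f(d)\ge d-3$. The simplices of \cite{SSV} have relative volume $(1/4+o(1))^dd^{d/2}$. In the other direction, the best bound known to us is that of Lov\'asz (cf.\ \cite[Section 14.2]{DL}), which is $(1/(2e)+o(1))^dd^d$. Thus $\log f(d)$ has order $d\log d$, but these results leave the coefficient of $d\log d$ anywhere between $1/2$ and $1$. We show that it equals $1/2$, and that $\log f(d)-\frac12d\log d$ is asymptotic to a constant multiple of $d$. We also show that the simplices of \cite{SSV} fall short of the maximum by an exponential factor.

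Lov\'asz's argument uses only the volume of the Voronoi cell of $L$. In Section 3 we prove that every Voronoi cell lies in an ellipsoid whose volume is larger by at most an exponential factor (cf.\ Theorem 3.4). A simplex fills only a fraction $d^{-d/2}e^{O(d)}$ of an ellipsoid containing it, and this accounts for our gain. The ellipsoid is built from the filtration of Stuhler \cite{St} and Grayson \cite{Gr}. The use of this filtration to bound covering radii is due to Regev and Stephens-Davidowitz \cite{RS}. We need their estimate for stable lattices, combined with the solution of the slicing problem by Klartag and Lehec \cite{KL}.

Section 4 contains the constructions. From a Delone simplex with a prime number $p$ of vertices and relative volume prime to $p$, we make one with $p^r$ vertices and compute its relative volume (cf.\ Theorem 4.3.1). For $p=2$ this is the construction of \cite{SSV} by Hadamard matrices. In Section 5 we apply it to extremal simplices, for suitably chosen primes, and obtain the convergence of $f(d)^{1/d}/\sqrt d$.

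\bigskip

{\bf Notation.} A lattice $L$ is regarded as a subset of its real span ${\bf R}L$, and $\det L$ is its covolume there. A sublattice $M$ is primitive if $M=L\cap{\bf R}M$. In this case $L/M$ denotes the orthogonal projection of $L$ to the orthogonal complement of ${\bf R}M$, so that $\det L=\det M\cdot\det(L/M)$. The Voronoi cell of $L$ is
$$V(L)=\{x\in{\bf R}L \ | \ |x|\le|x-y| \text{ for all } y\in L\}.$$
It is a symmetric convex body of volume $\det L$, and its translates by $L$ tile ${\bf R}L$. We put
$$\mu(L)=\max_{x\in V(L)}|x|,\qquad
\sigma(L)=\Bigl(\frac1{\det L}\int_{V(L)}|x|^2\,dx\Bigr)^{1/2}.$$
These are the maximum and the quadratic mean of $\dist(x,L)$ on ${\bf R}L/L$. In particular $\mu(L)$ is the covering radius. We call $L$ \emph{stable} if $\det L=1$ and $\det M\ge1$ for every non-zero sublattice $M$. All implied constants are absolute.

\section{Main results}

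We first state the earlier bounds. Assertion (1) below is due to Lov\'asz, and (2) to Santos, Sch\"urmann and Vallentin. Our proofs do not depend on either.

\begin{thm}
{\rm (1)} For every $d$ we have $f(d)\le 2^d\,d!/\binom{2d}{d}$.

{\rm (2)} If $d+1$ is a power of $2$, then $f(d)\ge4^{-d}(d+1)^{(d+3)/2}$.
\end{thm}

We shall use the following theorem of Klartag and Lehec \cite{KL}, whose proof builds on work of Guan \cite{Gu}.

\begin{thm}
There is an absolute constant $\gamma$ with the following property. Let $K\subset{\bf R}^n$ be a convex body of volume one with $K=-K$, and suppose that $\int_Kx\,{}^tx\,dx$ is a scalar matrix. Then $\int_K|x|^2dx\le\gamma^2n$.
\end{thm}

Put
$$\kappa=\sup_L\frac{\mu(L)}{\sqrt{\rank L}},$$
where $L$ runs over the stable lattices of all ranks. By \cite{RS} and Theorem 2.2 this number is finite (cf.\ Proposition 3.2). We can now state our results.

\begin{thm}
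For every positive integer $d$ we have
$$f(d)\le\kappa^d(d+1)^{(d+1)/2}.$$
\end{thm}

\begin{thm}
The limit
$$c=\lim_{d\to\infty}\frac{f(d)^{1/d}}{\sqrt d}$$
exists, and
$$0.279<3^{1/6}\,7^{-3/4}\le c\le\kappa<\infty.$$
In particular $\log f(d)=\frac12d\log d+d\log c+o(d)$.
\end{thm}

{\bf Remark.} We do not determine the value of $c$. The lattice ${\bf Z}^n$ shows that $\kappa\ge1/2$. It has been asked whether ${\bf Z}^n$ has the largest covering radius among stable lattices of rank $n$ (cf.\ \cite{SW}, \cite{RS}). If it does, then $c\le1/2$.

\section{Reduction to stable lattices}

In this section we bound the Voronoi cell of an arbitrary lattice in terms of covering radii of stable lattices.

\begin{lem}
{\rm (1)} Let $M$ be a primitive sublattice of $L$. Then
$$\mu(L)^2\le\mu(M)^2+\mu(L/M)^2,\qquad
\sigma(L)^2\le\sigma(M)^2+\sigma(L/M)^2.$$

{\rm (2)} We have $\mu(L)\le2\sigma(L)$.
\end{lem}

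\begin{proof}
(1) The translates by $L$ of the orthogonal product $V(M)\times V(L/M)$ tile ${\bf R}L$. At a point $x=(x_1,x_2)$ of this product we have $\dist(x,L)^2\le|x_1|^2+|x_2|^2$. Taking the maximum and the mean gives the two inequalities.

(2) Choose $z$ with $\dist(z,L)=\mu(L)$. Then
$$\mu(L)\le\dist(x,L)+\dist(z-x,L)$$
for every $x$. Each term on the right has quadratic mean $\sigma(L)$ on ${\bf R}L/L$.
\end{proof}

The next proposition is the deduction of a covering bound from the slicing bound in \cite[Section 6]{RS}. Its induction over the boundary of the set of stable lattices comes from Shapira and Weiss \cite{SW}. Since the argument is short, we reproduce it.

\begin{prop}
Let $L$ be a stable lattice of rank $n$. Then $\sigma(L)^2\le\gamma^2n$. Consequently $\kappa\le2\gamma$.
\end{prop}

\begin{proof}
We use induction on $n$. The stable lattices in ${\bf R}^n$ form a closed set of lattices of determinant one, and their non-zero vectors have length at least one. By Mahler's criterion this set is compact. As $\sigma$ is continuous, we may assume that $L$ maximizes $\sigma$ on it.

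First suppose that $L$ has a sublattice $M$ with $0<\rank M<n$ and $\det M=1$. Then $M$ is primitive, and both $M$ and $L/M$ are stable. The bound follows from Lemma 3.1 (1) and the induction hypothesis.

Next suppose that there is no such sublattice. Only finitely many sublattices of $L$ have determinant at most $2$. Hence there is $\eta>0$ such that $\det M\ge1+\eta$ whenever $0<\rank M<n$. Let $H$ be a symmetric matrix of trace zero. Then $e^{tH}L$ is stable for all small $|t|$, and
$$\sigma(e^{tH}L)^2=\int_{V(L)}\min_{y\in L}|e^{tH}(x-y)|^2\,dx.$$
Near $t=0$ the integrand is Lipschitz in $t$, uniformly in $x$. For $x$ in the interior of $V(L)$ it equals $|e^{tH}x|^2$ when $|t|$ is small enough. By dominated convergence the integral is differentiable at $t=0$, with derivative $2\int_{V(L)}\langle Hx,x\rangle\,dx$. This derivative vanishes by the choice of $L$. Since $H$ is arbitrary, $\int_{V(L)}x\,{}^tx\,dx$ is a scalar matrix, and Theorem 2.2 gives $\sigma(L)^2\le\gamma^2n$.

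The last assertion follows from Lemma 3.1 (2).
\end{proof}

We need the filtration of \cite{St} and \cite{Gr} only in the following form.

\begin{lem}
Every lattice $L$ has a chain of primitive sublattices
$$\{0\}=L_0\subsetneq L_1\subsetneq\cdots\subsetneq L_k=L$$
and real numbers $0<\delta_1\le\cdots\le\delta_k$ such that $\delta_i^{-1}(L_i/L_{i-1})$ is stable for each $i$.
\end{lem}

\begin{proof}
Choose a non-zero sublattice $L_1$ for which $\delta_1=(\det L_1)^{1/\rank L_1}$ is minimal. Then $L_1$ is primitive and $\delta_1^{-1}L_1$ is stable. Every sublattice of $L/L_1$ has the form $M/L_1$ with $L_1\subset M\subset L$, and
$$\det(M/L_1)=\frac{\det M}{\det L_1}\ge\delta_1^{\rank(M/L_1)}.$$
We conclude by induction on the rank, applied to $L/L_1$.
\end{proof}

\begin{thm}
Let $L$ be a lattice of rank $d$. There is a linear automorphism $A$ of ${\bf R}L$ such that $\det A=(\det L)^{-1}$ and
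$$|Ax|^2\le\kappa^2d\qquad\text{for all } x\in V(L).$$
In particular, $V(L)$ lies in an ellipsoid of volume at most $(\kappa\sqrt{2\pi e})^d\vol V(L)$.
\end{thm}

\begin{proof}
Take $L_i$ and $\delta_i$ as in Lemma 3.3. Let $E_i$ be the span of $L_i/L_{i-1}$, and put $d_i=\dim E_i$. Then ${\bf R}L$ is the orthogonal sum of the $E_i$, and $\det L=\prod_i\delta_i^{d_i}$. Let $A$ act on $E_i$ as multiplication by $\delta_i^{-1}$. Then $\det A=(\det L)^{-1}$.

Let $x\in V(L)$, and write $x=x_1+\cdots+x_k$ with $x_i\in E_i$. For $y\in L_i$, the inequality $|x|\le|x-y|$ depends only on the projection $x_1+\cdots+x_i$ of $x$ to ${\bf R}L_i$. Hence this projection lies in $V(L_i)$. By Lemma 3.1 (1) and the definition of $\kappa$,
\begin{equation}
\sum_{j\le i}|x_j|^2\le\mu(L_i)^2\le\sum_{j\le i}\mu(L_j/L_{j-1})^2
\le\kappa^2\sum_{j\le i}d_j\delta_j^2 .
\tag{3.1}
\end{equation}
Put $w_i=\delta_i^{-2}-\delta_{i+1}^{-2}$ for $i<k$, and $w_k=\delta_k^{-2}$. These numbers are non-negative, and $\sum_{i\ge j}w_i=\delta_j^{-2}$. Multiplying (3.1) by $w_i$ and summing over $i$, we get
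$$|Ax|^2=\sum_j\delta_j^{-2}|x_j|^2\le\kappa^2\sum_jd_j=\kappa^2d.$$
The last assertion holds because the unit ball of ${\bf R}^d$ has volume at most $(2\pi e/d)^{d/2}$.
\end{proof}

\section{Delone simplices associated with simplex codes}

Let ${\mathcal V}(d)$ be the set of relative volumes of Delone simplices of dimension $d$. In this section we produce elements of ${\mathcal V}(d)$ from simplices of smaller dimension.

\subsection{Preliminaries}

The relative volume does not depend on the inner product, so we are free to choose the latter.

\begin{lems}
Let $S$ be a simplex of dimension $d$ with vertices in a lattice $L$ of rank $d$. Let $q$ be a polynomial of degree two on ${\bf R}L$ with positive definite quadratic part. Suppose that $q$ vanishes at the vertices of $S$ and is positive at all other points of $L$. Then $[L:L_S]\in{\mathcal V}(d)$.
\end{lems}

\begin{proof}
Write $q(x)=Q(x-z)-\rho$ with $Q$ positive definite. For the Euclidean structure defined by $Q$, the set $\{q\le0\}$ is the circumscribed ball of $S$.
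\end{proof}

\begin{lems}
Let $v\in{\mathcal V}(d)$.

{\rm (1)} Every positive divisor of $v$ belongs to ${\mathcal V}(d)$.

{\rm (2)} We have $v\in{\mathcal V}(d+1)$. In particular $f$ is non-decreasing.
\end{lems}

\begin{proof}
Let $S$ be a Delone simplex of $L$ with $v(S)=v$. We may assume that $0$ is a vertex of $S$.

(1) Let $v'$ divide $v$. The finite abelian group $L/L_S$ has a subgroup $L'/L_S$ of order $v'$. Then $S$ is a Delone simplex of $L'$ of relative volume $v'$.

(2) Let $z$ and $R$ be the centre and the radius of the circumscribed ball of $S$. For $(x,t)\in L\oplus{\bf Z}$ put
$$q(x,t)=|x-(1-t)z|^2+R^2(t-1)(2t+1).$$
Its quadratic part $|x+tz|^2+2R^2t^2$ is positive definite. We have $q(x,0)=|x-z|^2-R^2$ and $q(x,1)=|x|^2$, while $q(x,t)>0$ for all other integers $t$. So Lemma 4.1.1 applies to the pyramid with base $S\times\{0\}$ and apex $(0,1)$. Its relative volume is $v$.
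\end{proof}

\subsection{A simplex of dimension six}

The following fact is known (cf.\ \cite{ER}). We give an explicit example.

\begin{props}
We have $3\in{\mathcal V}(6)$.
\end{props}

\begin{proof}
Put $g=\frac13(-1,-1,-1,-1,-1,1,1)$ and
$$X=\{b\in{\bf Z}^7+{\bf Z}g \ | \ b_1+\cdots+b_7=1\}.$$
This is a translate of a lattice of rank six, and it contains the standard basis vectors $e_1,\dots,e_7$. The sum of the coordinates of $g$ is an integer, so the simplex with vertices $e_1,\dots,e_7$ has relative volume $3$ in $X$. For $b\in X$ put $u=3(b_1+\cdots+b_5)\in{\bf Z}$ and
$$q(b)=\sum_{1\le i<j\le5}(b_i-b_j)^2+4(b_6-b_7)^2+\Bigl(\frac{u(u-3)}2-4\Bigr).$$
The quadratic part of $q$ is positive definite on the hyperplane $\sum b_i=0$.

If $b\in tg+{\bf Z}^7$, then $u\equiv-5t\equiv t \bmod 3$. Hence $n=b-ug$ lies in ${\bf Z}^7$, and
$$n_1+\cdots+n_5=2u,\qquad n_6+n_7=1-u.$$
Let $k\in\{0,\dots,4\}$ be the residue of $2u$ modulo $5$. Subtracting a common integer from $n_1,\dots,n_5$, we obtain integers $n_1',\dots,n_5'$ with sum $k$. The first term of $q(b)$ equals $5\sum n_i'^2-k^2$, which is at least $k(5-k)$. The second term equals $4(n_6-n_7)^2$, which is at least $4$ if $u$ is even. This gives the following lower bounds:
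$$\begin{array}{l|rrrrrr}
u&-1&0&1&2&3&4\\ \hline
\text{first term}&6&0&6&4&4&6\\
\text{second term}&0&4&0&4&0&4\\
\text{third term}&-2&-4&-5&-5&-4&-2\\ \hline
q(b)&4&0&1&3&0&8
\end{array}$$
For all other $u$ the third term is already positive. Thus $q\ge0$ on $X$.

Suppose that $q(b)=0$. Then $u\in\{0,3\}$, and therefore $b\in{\bf Z}^7$. If $u=0$, then $b_1=\cdots=b_5=0$ and $b_6+b_7=|b_6-b_7|=1$, so $b$ is $e_6$ or $e_7$. If $u=3$, then $b_6=b_7=0$ and $\sum_{i\le5}b_i=\sum_{i\le5}b_i^2=1$, so $b$ is one of $e_1,\dots,e_5$. Conversely $q(e_i)=0$ for all $i$. Now apply Lemma 4.1.1.
\end{proof}

\subsection{An explicit formula for the relative volume}

\begin{thms}
Let $p$ be a prime, and let $v\in{\mathcal V}(p-1)$ be prime to $p$. For a positive integer $r$ put $d=p^r-1$ and $N=d/(p-1)$. Then
$$(d+1)^{(d+3)/2}\Bigl(\frac{v}{p^{(p+2)/2}}\Bigr)^N\in{\mathcal V}(d).$$
\end{thms}

\begin{proof}
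Let $S$ be a Delone simplex of relative volume $v$ in a lattice $L$ of rank $p-1$. Denote its vertices by $s_a$ $(a\in{\bf F}_p)$, where we may assume that $s_0=0$. The $s_a$ with $a\ne0$ form a basis of $L_S$. Hence there is a homomorphism $\chi_0:L_S\to{\bf F}_p$ with $\chi_0(s_a)=a$ for all $a$. Since $vL\subset L_S$ and $p\nmid v$, it extends to a homomorphism
$$\chi:L\longrightarrow{\bf F}_p,\qquad\chi(y)=v^{-1}\chi_0(vy).$$

Let $\lambda_1,\dots,\lambda_N$ represent the non-zero linear forms on ${\bf F}_p^r$ up to scalars. The simplex code
$${\mathcal C}=\{(\lambda_1(u),\dots,\lambda_N(u)) \ | \ u\in{\bf F}_p^r\}$$
has dimension $r$, and each of its non-zero words has exactly $p^{r-1}$ non-zero entries. In the orthogonal sum $L^N$, which has rank $d$, consider the sublattice
$$\Lambda=\{(y_1,\dots,y_N)\in L^N \ | \ (\chi(y_1),\dots,\chi(y_N))\in{\mathcal C}\}.$$
As $\chi$ is surjective, $[L^N:\Lambda]=p^{N-r}$. The lattice $\Lambda$ contains the $d+1$ points
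$$t_u=(s_{\lambda_1(u)},\dots,s_{\lambda_N(u)})\qquad(u\in{\bf F}_p^r).$$

Let $z$ and $R$ be the centre and the radius of the circumscribed ball of $S$. For $y\in L^N$ we have
$$|y-(z,\dots,z)|^2=\sum_{i=1}^N|y_i-z|^2\ge NR^2,$$
with equality exactly when $y=(s_{a_1},\dots,s_{a_N})$ for some $a_i\in{\bf F}_p$. Such a point lies in $\Lambda$ if and only if $(a_1,\dots,a_N)\in{\mathcal C}$. Thus the closed ball of radius $R\sqrt N$ about $(z,\dots,z)$ meets $\Lambda$ precisely in the points $t_u$, and these lie on its boundary.

Let $\Lambda_0\subset L_S^N$ be the group generated by the $t_u$. To compute its index we may use any inner product. Identify $L_S$ with the root lattice $A_{p-1}\subset{\bf Z}^{{\bf F}_p}$ by $s_a\mapsto e_a-e_0$. Then $L_S^N$ has covolume $p^{N/2}$, and any two distinct points $t_u,t_{u'}$ are at squared distance $2p^{r-1}$. Since $t_0=0$, the Gram matrix of the $d$ vectors $t_u$ with $u\ne0$ is $p^{r-1}(1_d+J)$, where all entries of $J$ are one. Its determinant is $p^{(r-1)d}(d+1)=p^{(r-1)d+r}$. Hence these vectors are linearly independent, and
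$$[L_S^N:\Lambda_0]=p^{((r-1)d+r-N)/2}.$$

It follows that the $t_u$ are the vertices of a Delone simplex of $\Lambda$, of relative volume
$$[\Lambda:\Lambda_0]=\frac{[L^N:L_S^N]\,[L_S^N:\Lambda_0]}{[L^N:\Lambda]}
=v^Np^{(r(d+3)-d-3N)/2}.$$
Since $p^r=d+1$ and $d+3N=(p+2)N$, this is the stated number.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[{\bf Proof of Theorem 2.3}]
Let $S$ be a Delone simplex of a lattice $L$ of rank $d$, with vertices $s_0,\dots,s_d$ and circumcentre $z$. Each $s_j$ is a point of $L$ nearest to $z$, so $s_j-z\in V(L)$. Take $A$ as in Theorem 3.4, and put $y_j=A(s_j-z)$. Then $|y_j|^2\le\kappa^2d$ and
$$v(S)=|\det(y_1-y_0,\dots,y_d-y_0)|.$$
The matrix of size $d+1$ with columns $(y_j,\kappa)$ has determinant $\pm\kappa\,v(S)$, and each column has squared length at most $\kappa^2(d+1)$. Hadamard's inequality gives
$$\kappa\,v(S)\le\kappa^{d+1}(d+1)^{(d+1)/2},$$
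as required.
\end{proof}

For Theorem 2.4 put
$$\psi(d)=\frac{\log f(d)}d-\frac{\log d}2 .$$
We must show that a large value of $\psi$ in one dimension persists in all much larger dimensions. Theorem 4.3.1 reaches only the dimensions $p^r-1$, and it requires a relative volume prime to $p$. We deal with both restrictions by letting $p$ vary in a short interval.

\begin{prop}
There are absolute constants $m_0$ and $C$ with the following property. If $m$ and $d$ are positive integers such that $m\ge m_0$ and $(\log m)^4\le\log d\le(\log m)^{20}$, then
$$\psi(d)\ge\psi(m)-\frac C{\log m}.$$
\end{prop}

\begin{proof}
Let $m$ be large. Put
$$l=\log m,\qquad r=\Bigl\lfloor\frac{\log d}{l+l^{-2}}\Bigr\rfloor,\qquad x=d^{1/r}.$$
Then $l^3/2\le r\le l^{19}$, and
$$l+l^{-2}\le\log x\le(l+l^{-2})(1+r^{-1})=l+O(l^{-2}).$$
Let $I=[x\exp(-l^{-40}),x]$. Every prime $p\in I$ satisfies
\begin{equation}
m\le p-1=m(1+O(l^{-2})).
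\tag{5.1}
\end{equation}
The prime number theorem with the classical error term states that $\pi(x)={\rm li}(x)+O(x\exp(-a\sqrt{\log x}))$ for some $a>0$. It shows that $I$ contains $(1+o(1))ml^{-41}$ primes, and hence at least $ml^{-42}$ primes.

By Theorem 2.3 we have $0\le\log f(m)\le ml$. Therefore there is a prime $p\in I$ such that the exact power $p^e$ dividing $f(m)$ satisfies $\log p^e\le l^{43}$. Put $v=f(m)/p^e$. Then $v$ is prime to $p$, and $v\in{\mathcal V}(p-1)$ by Lemma 4.1.2. From (5.1) we get
$$\frac{\log v}{p-1}=\frac{\log f(m)}m+O(l^{-1}),\qquad
\frac{(p+2)\log p}{2(p-1)}=\frac l2+O(l^{-2}).$$
So the number
$$\theta=\frac1{p-1}\log\frac v{p^{(p+2)/2}}$$
satisfies $\theta=\psi(m)+O(l^{-1})$. In particular $\theta=O(l)$.

Now put $n=p^r-1$. Since $p\in I$ and $r\le l^{19}$, we have
$$d\exp(-l^{-21})-1\le n<d,$$
and thus $n/d=1+O(l^{-21})$. By Lemma 4.1.2 (2) and Theorem 4.3.1,
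$$\frac{\log f(d)}d\ge\frac{\log f(n)}d\ge\frac nd\Bigl(\frac{\log n}2+\theta\Bigr)
=\frac{\log d}2+\theta+O(l^{-1}),$$
where the last step uses $\log d\le l^{20}$. Hence $\psi(d)\ge\psi(m)-O(l^{-1})$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem 2.4}]
Let $m\ge m_0$ be large. Define integers $m_i$ by $m_1=m$ and $m_{i+1}=\lceil\exp((\log m_i)^4)\rceil$, and put $l_i=\log m_i$. Then
$$2l_i\le l_i^4\le l_{i+1}\le l_i^5 .$$
Let $d$ be any integer with $\log d\ge l_1^4$, and let $j$ be the largest index such that $l_j^4\le\log d$. Then $\log d<l_{j+1}^4\le l_j^{20}$. Hence Proposition 5.1 applies to each of the pairs $(m_1,m_2),\dots,(m_{j-1},m_j),(m_j,d)$, and we obtain
$$\psi(d)\ge\psi(m)-C\sum_{i=1}^jl_i^{-1}\ge\psi(m)-\frac{2C}{\log m}.$$
Letting first $d$ and then $m$ tend to infinity, we find that
$$\liminf_{d\to\infty}\psi(d)\ge\limsup_{m\to\infty}\psi(m).$$
By Theorem 2.3 the right-hand side is at most $\log\kappa$, which is finite by Proposition 3.2. Thus $c=\lim e^{\psi(d)}$ exists, and $c\le\kappa$.

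Finally, by Proposition 4.2.1 we may take $p=7$ and $v=3$ in Theorem 4.3.1. For $d=7^r-1$ this gives
$$f(d)\ge(3^{1/6}\,7^{-3/4})^d\,(d+1)^{(d+3)/2}.$$
Therefore $c\ge3^{1/6}\,7^{-3/4}=0.2790\ldots$.
\end{proof}

\end{document}
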